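\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{flushleft}
{\LARGE\bf Recursion Operators that Force Linearisability of Evolution Equations in (1+1) Dimensions\par}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Euler, Euler and Petersson computed first-order recursion operators for a tree of linearisable second-order evolution equations and generated linearisable hierarchies from them. We prove a converse in all orders. Every scalar evolution equation of order at least two with a differential recursion operator of positive order is linearisable by a contact transformation. This follows from a normal form theorem for hereditary differential operators. A weakly nonlocal recursion operator of positive odd order with variational covectors places the equation in one of four explicit linearisable families. The equation may be fully nonlinear and may depend explicitly on $t$ and $x$.
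\end{abstract}

\section{Introduction}

Euler, Euler and Petersson \cite{EEP} gave recursion operators for the eight linearisable second-order equations (I)--(VIII) of \cite{EE}, and for most of their hodograph-transformed potential forms. These operators are of order one, and they are either purely differential or have one term containing $D^{-1}$, where $D$ is the total $x$-derivative. We show that much weaker properties of a recursion operator already force linearisability, for an arbitrary equation
\begin{equation}\label{eq}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad u_j=\p_x^ju,\quad n\ge2,\quad f:=\p F/\p u_n\ne0 .
\end{equation}
All functions are complex analytic, and all statements are local near a generic point.

Write $c_*=\sum_jc_{u_j}D^j$ for the linearisation of a function $c$. For an operator $R$, let $R_t$ and $R'[X]$ be obtained by applying $c\mapsto D_tc$ and $c\mapsto c_*X$ to its coefficients. Then $R$ is a {\it recursion operator} of (\ref{eq}) if
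\begin{equation}
\cL R:=R_t-[F_*,R]=0 .
\end{equation}
We consider {\it weakly nonlocal} operators \cite{MN} of order $m\ge1$,
\begin{equation}\label{R}
R=R_++\sum_{i=1}^sK_iD^{-1}\gamma_i,\qquad R_+=rD^m+r_1D^{m-1}+\dots+r_m,\quad r\ne0 .
\end{equation}
A differential operator $R$ is {\it hereditary} \cite{Fuchs} if $R'[RX]Y-R\,R'[X]Y$ is symmetric in $X$ and $Y$. An operator is {\it field independent} if its coefficients depend on $t$ and $x$ only. Our results are the following.

\begin{theorem}\label{T1}
Let $R$ be a differential operator of order $m\ge1$.

{\rm(a)} $R$ is hereditary if and only if a contact transformation makes it field independent.

{\rm(b)} If $R$ is a recursion operator of (\ref{eq}), then a contact transformation makes (\ref{eq}) linear and $R$ field independent.
\end{theorem}

\begin{theorem}\label{T2}
Let (\ref{R}) be a recursion operator of (\ref{eq}). Suppose that
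\begin{equation}\label{hyp}
\text{$m$ is odd and all $\gamma_i$ are variational derivatives,}\quad\text{or}\quad\text{$n$ is even.}
\end{equation}
Then (\ref{eq}) is contact equivalent to one of the equations
\begin{align}
u_t&=\textstyle\sum_{j=0}^na_j(t,x)\,u_j,\tag{L}\\
u_t&=D\textstyle\sum_{j=0}^na_j(t,x)\,(D+u)^j\,1,\tag{B}\\
u_t&=u^2D\,u^{-1}\textstyle\sum_{j=0}^na_j(t)\,(uD)^j\,x,\tag{H}\\
u_t&=u^2D^2\textstyle\sum_{j=0}^na_j(t)\,(uD+x)^j\,1.\tag{HB}
\end{align}
Each is the image of a linear equation under the substitution given in Section 2, and $R$ is induced by a field-independent recursion operator of that linear equation.
\end{theorem}

All four families occur in every order $n$. Theorem \ref{T2} fails if the parity conditions are dropped, and also if the condition on the $\gamma_i$ is dropped (Subsection 3.5). The latter condition is the standard one: Carpentier \cite{Car} showed that the weakly nonlocal operators which are integrable in his sense are exactly the hereditary ones with variational $\gamma_i$. In Subsection 3.5 we also settle the two cases (III.i) and (III.ii) for which no recursion operator was found in \cite{EEP}.

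The closest earlier classifications fix the order of the equation or assume that it is polynomial. Svinolupov \cite{Svi} classified the second-order equations with higher symmetries, and Svinolupov and Sokolov \cite{SS} obtained them as quotients of linear equations; see also \cite{Sok}. Theorem \ref{T2} gives the analogue of that list in every order. Classes of third-order equations with second-order recursion operators are treated in \cite{PEE}. Sanders and Wang \cite{SW} treated all orders for homogeneous polynomial equations. It is a familiar observation that the recursion operators of interesting nonlinear equations are not differential \cite{Car}, but we know of no earlier general theorem to this effect.

The divisibility arguments below adapt the symbolic method of \cite{SW} to leading symbols with variable coefficients. Canonical densities come from the formal symmetry approach \cite{MSS}, and the bracket in Subsection 3.2 is the deformed bracket of \cite{KM}. Relations between a hereditary operator and its nonlocal terms, of the kind used in Lemmas \ref{Ldens} and \ref{Lid}, are studied in \cite{Car,Ser}. For the link between Nijenhuis tensors and torsion-free connections in finite dimensions, see \cite{DPT}.

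\section{Linearisable equations and their potential forms}

Let $\cK$ be the field of meromorphic germs in $t$, $x$ and finitely many $u_j$. We move the base point whenever this is needed to take a root or solve a differential equation. The field $\cC=\ker D$ consists of the functions of $t$. We put $\p_Xc=c_*X$ and $[X,Y]=\p_XY-\p_YX$. Operators are formal pseudodifferential operators, $\dagger$ is the adjoint, and $\res$ is the coefficient of $D^{-1}$.

\medskip\noindent
{\bf The four families:} The equations of Theorem \ref{T2} arise from $w_t=\sum a_j\p_y^jw$ by the substitutions in the middle column below. If $a_j=a_j(t)$, then $D_y$ is a recursion operator of the linear equation, and it induces the operator in the last column.
\[
\begin{array}{lll}
{\rm(L)}&x=y,\ u=w&D\\[1mm]
{\rm(B)}&x=y,\ u=w_y/w&D+u+u_1D^{-1}\\[1mm]
{\rm(H)}&x=w,\ u=w_y&uD+u^2u_2D^{-1}u^{-2}\\[1mm]
{\rm(HB)}&x=w_y/w,\ u=(w_y/w)_y\quad&uD+x+u^2(u_2+2)D^{-1}u^{-2}
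\end{array}
\]
These are the operators $R_8$, $R_6$, $R_1$ and $R_3$ of \cite{EEP} in suitable variables. They satisfy the first alternative in (\ref{hyp}).

\medskip\noindent
{\bf Contact transformations:} We use transformations $\tilde t=t$, $\tilde x=\chi$, $\tilde u=U$, $\tilde u_1=V$, where $\chi,U,V$ depend on $t,x,u,u_1$ and $dU-Vd\chi=\mu\,(du-u_1dx)$ at fixed $t$. They preserve the class (\ref{eq}), the bracket, and the properties of being hereditary or a recursion operator. They act by
\[
\tilde D=\frac1{D\chi}D,\qquad \tilde X=\mu X,\qquad \tilde\p_{\tilde X}=\p_X-\frac{\chi_*X}{D\chi}D,\qquad \tilde R=\mu R\mu^{-1}.
\]
In particular $\tilde\gamma_i=\gamma_i/(\mu D\chi)$. This is the transformation law of variational derivatives, so (\ref{hyp}) is preserved.

The first two {\it canonical densities} of $R$, and their variational derivatives, are
\[
\rho_{-1}=r^{-1/m},\qquad\rho_0=r_1/r,\qquad\Lambda_j=\delta\rho_j/\delta u .
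\]
The formulae above give $\tilde\rho_j=\rho_j/D\chi$ modulo total derivatives. We call $\rho_j$ {\it trivial} if $\Lambda_j=0$. Computing the two leading coefficients gives
\begin{equation}\label{res}
\res R^{-1-1/m}R'[Y]\equiv-m\Lambda_{-1}Y,\qquad\res R^{-1}R'[Y]\equiv\Lambda_0Y
\end{equation}
modulo total derivatives of differential expressions linear in $Y$.

\medskip\noindent
{\bf Potential forms and quotients:} If $F=D\Phi$, then $u=v_1$ gives the potential equation $v_t=\Phi$, with recursion operator $D^{-1}RD$. Both are invariant under the shift of $v$, whose characteristic is $1$.

Conversely, let $Z\ne0$ be a contact symmetry of an equation and of its recursion operator. The {\it quotient by $Z$} is obtained by choosing contact variables $(x,v)$ in which $Z=1$ and putting $u=v_1$. For two such choices, $\tilde x$ and $\tilde v_1$ do not depend on $v$. Hence the quotient equation and its recursion operator are unique up to a point transformation.

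\medskip\noindent
{\bf Connections:} By a {\it connection} we mean $\nabla_X=\p_X+\Gamma(X)$, where
\[
\Gamma(X)Y=\Gamma(X,Y)=c_2X_1Y_1+c_1(X_1Y+XY_1)+c_0XY,\qquad c_j\in\cK,\quad X_j=D^jX .
\]
We put $\nabla_XR=R'[X]+[\Gamma(X),R]$. A contact transformation sends $\nabla_X$ to $\mu\nabla_X\mu^{-1}$, so that
\begin{equation}\label{Gtr}
\tilde\Gamma(\mu X)=\mu\Gamma(X)\mu^{-1}-\frac{\mu_*X}{\mu}+\frac{\chi_*X}{D\chi}D .
\end{equation}
This operator has order at most one. Moreover $\tilde\Gamma$ is symmetric, because $\nabla_XY-\nabla_YX=[X,Y]$ and the bracket is preserved. So $\tilde\Gamma$ again defines a connection.

\begin{lemma}\label{Lflat}
If $R$ has order $m\ge1$ and $\nabla R=0$ for some connection, then a contact transformation makes $R$ field independent.
\end{lemma}

\begin{proof}
For functions $X,Y$ of $x$, the curvature $[\nabla_X,\nabla_Y]$ is a differential operator commuting with $R$. If its leading term is $qD^j$, then $mrDq=jqDr$. But $q$ is bilinear in $X,Y$, and $D$ raises the total number of derivatives of $X$ and $Y$. So the curvature vanishes.

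In particular the vector fields $\p_X+(c_2X_1+c_1X)D$ commute. Their values span the kernel of
\[
\theta=dx-c_2\theta_1-c_1\theta_0,\qquad\theta_j=du_j-u_{j+1}dx .
\]
The form $\theta$ involves finitely many variables, so by the Frobenius theorem it is proportional to some $d\chi$, with $t$ as a parameter. Since $\theta$ contains only $dx,du,du_1$, we have $\chi=\chi(t,x,u,u_1)$. Since $\theta(D)=1$, we have $D\chi\ne0$.

The 2-form $\theta_0\wedge d\chi$ on $(x,u,u_1)$-space is nonzero. Let $U$ be a first integral of its kernel that is independent of $\chi$. Then $dU-Vd\chi=\mu\theta_0$ for some $V$ and $\mu\neq0$, which defines a contact transformation. By (\ref{Gtr}), the coefficient of $D$ in $\tilde\Gamma$ vanishes. In the new variables, therefore, $\Gamma(X,Y)=c_0XY$.

Flatness now reads $Yc_{0*}X=Xc_{0*}Y$, so $c_0=c_0(t,x,u)$. A further change $\tilde u=U(t,x,u)$ with $U_{uu}=c_0U_u$ gives $\Gamma=0$, and then $R'[X]=0$.
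\end{proof}

\section{Recursion operators and linearisability}

\subsection{The hereditary identity}

Let (\ref{R}) be a recursion operator. We take the $K_i$, and likewise the $\gamma_i$, linearly independent over $\cC$. Let $X$ be a differential indeterminate, and let $\cM$ be the set of all $QX$ with $Q$ a pseudodifferential operator over $\cK$. We define $D_t(QX)=(Q_t+QF_*)X$, so that $X$ plays the role of a generic symmetry. The derivation $\cL$ then acts on operators with coefficients in $\cM$. We use two elementary facts.

\smallskip\noindent
(F1) {\it If $\sum_a\Psi_aD^{-1}q_a=0$, where the $\Psi_a$ lie in $\cK$ or in $\cM$ and the $q_a\in\cK$ are independent over $\cC$, then all $\Psi_a=0$.} Indeed, $\sum_a\Psi_aD^jq_a=0$ for all $j$, and the Wronskian of the $q_a$ is nonzero.

\smallskip\noindent
(F2) {\it If $\sum K_iD^{-1}\Phi_i+\sum\Psi_jD^{-1}\gamma_j$ is a differential operator, where $\Phi_i,\Psi_j\in\cM$, then all $\Phi_i=0$.} Compose on the left with a nonzero differential operator $C$ annihilating all $K_i$. Then (F1) gives $C\Psi_j=0$, so $\Psi_j=0$, and the adjoint of (F1) applies.

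\smallskip
By (F1), the nonlocal part of $\cL R=0$ gives $D_tK_i-F_*K_i=\sum c_{ij}K_j$ and $D_t\gamma_j+F_*^\dagger\gamma_j=-\sum c_{ij}\gamma_i$ with $c_{ij}\in\cC$. After a $t$-dependent change of basis we may assume
\begin{equation}\label{sym}
D_tK_i=F_*K_i,\qquad D_t\gamma_i=-F_*^\dagger\gamma_i .
\end{equation}
Put $p_i=D^{-1}\gamma_iX$. By (F1) the sum $\cN=\cK[D]X+\sum\cK p_i\subset\cM$ is direct. It is stable under $D$, and by (\ref{sym}) it is stable under $D_t$. It contains $\hat X=RX$, and $D_t\hat X=F_*\hat X$.

Put $H(Y)=(F_*)'[Y]$, so that $H(X)Y=H(Y)X$. If $Y\in\cM$ satisfies $D_tY=F_*Y$, then differentiating $\cL R=0$ along $Y$ gives
\begin{equation}\label{LR}
\cL\,R'[Y]=[H(Y),R].
\end{equation}

\begin{lemma}\label{Lvan}
If $T$ has coefficients in $\cM$ and $\cL T=0$, then $T=0$.
\end{lemma}

\begin{proof}
Let $qD^j$ be the leading term of $T$. Since $n\ge2$, the coefficient of $D^{j+n-1}$ in $\cL T$ is $jq\,Df-nf\,Dq$. This is nonzero for $0\ne q\in\cM$.
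\end{proof}

Extend linearisation to $\cN$ by the rules $X_*=0$, $(D\phi)_*=D\phi_*$ and $(c\phi)_*=c\phi_*+\phi c_*$ for $c\in\cK$. Thus $p_{i*}=D^{-1}X\gamma_{i*}$. Put $W=\hat X_*$.

\begin{lemma}\label{Lher}
The operator $N=R'[\hat X]-R\,R'[X]-[W,R]$ vanishes. In particular, a differential recursion operator is hereditary.
\end{lemma}

\begin{proof}
For $\phi=QX\in\cN$ put
\[
E(\phi)=(D_t\phi)_*-(\phi_*)_t-\phi_*F_*-QH(X).
\]
Then $E(X)=0$ and $E(D\phi)=DE(\phi)$. Also $E(c\phi)=cE(\phi)$, because $(D_tc)_*=(c_*)_t+c_*F_*$. Hence $DE(p_i)=E(\gamma_iX)=0$, and $E$ vanishes on $\cN$.

Take $\phi=\hat X$ and use $(F_*\hat X)_*=F_*W+H(\hat X)$. We obtain $\cL W=H(\hat X)-RH(X)$. By (\ref{LR}),
\[
\cL N=[H(\hat X),R]-R[H(X),R]-[H(\hat X)-RH(X),R]=0,
\]
and Lemma \ref{Lvan} gives $N=0$. For $s=0$ we have $WY=R'[Y]X$, so $NY=0$ is the hereditary identity.
\end{proof}

\begin{lemma}\label{Ldens}
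{\rm(a)} The densities $\rho_{-1}$ and $\rho_0$ are conserved by (\ref{eq}), and each $\Lambda_jK_i$ is a total derivative.

{\rm(b)} $\Lambda_{-1}$ lies in the $\cC$-span of the $\gamma_i$. If $\Lambda_{-1}=0$, then $\Lambda_0$ lies in this span.
\end{lemma}

\begin{proof}
(a) The coefficients of $N$ lie in $\cN$. Apply the $\cK[D]$-linear map $\cN\to\cK$ given by $X\mapsto0$, $p_j\mapsto\delta_{ij}$. It turns $N=0$ into $R'[K_i]=[K_{i*},R]$. The residue of a commutator is a total derivative, so (\ref{res}) shows that $\Lambda_jK_i$ is one. The same computation with $R_t=[F_*,R]$ shows that $D_t\rho_j$ is a total derivative.

(b) From $\res R^\sigma N=0$ we get
\[
\res R^{\sigma+1}R'[X]\equiv\res R^\sigma R'[\hat X]\pmod{D\cN}.
\]
For $\sigma=-2-1/m$ the right-hand side vanishes, since the operator has order at most $-2$. So $\Lambda_{-1}X\in D\cN$. For $\sigma=-2$ the right-hand side vanishes if $m>1$, and it is congruent to $-\Lambda_{-1}\hat X$ if $m=1$. So $\Lambda_0X\in D\cN$ when $\Lambda_{-1}=0$.

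Finally, suppose $\Lambda X=D(QX+\sum e_ip_i)$ with $\Lambda\in\cK$ and $Q$ differential. Then $De_i=0$, $Q=0$ and $\Lambda=\sum e_i\gamma_i$.
\end{proof}

\subsection{Differential recursion operators}

Consider an expression $B(X)=\sum b_{ij}X_iD^j$ with $i\ge0$, $j\in\mathbb Z$ and $i+j$ bounded above. Its {\it degree} is the largest $i+j$ that occurs. Its {\it leading symbol} is the part of $\sum b_{ij}\xi^i\eta^j$ of that degree. In our cases this is a rational function expanded at $\eta=\infty$.

Let $Q$ have leading term $qD^k$. Composing $B$ with $Q$ on the left or on the right multiplies the leading symbol by $q(\xi+\eta)^k$ or by $q\eta^k$. If $Q$ is differential, replacing $X$ by $QX$ multiplies it by $q\xi^k$. Hence the maps $B\mapsto[B,R]$ and $B\mapsto\cL B$ multiply leading symbols by $-rP$ and $-fG$ respectively, where
\[
P(\xi,\eta)=(\xi+\eta)^m-\eta^m,\qquad G(\xi,\eta)=(\xi+\eta)^n-\xi^n-\eta^n .
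\]
The zeros of $P$ are simple. At a common zero $(\xi,\eta)\neq(0,0)$ of $P(\xi,\eta)$ and $P(\eta,\xi)$ we have $|\xi|=|\eta|=|\xi+\eta|$. With $\omega=e^{2\pi i/3}$ and $1+\omega=-\omega^2$, this gives
\begin{equation}\label{roots}
P(\xi,\eta)=P(\eta,\xi)=0\quad\Longrightarrow\quad\xi/\eta=\omega^{\pm1}\ \text{ and }\ 6\mid m .
\end{equation}

When $\nabla R\ne0$, let $d$ be its degree and $\psi$ its leading symbol, and put $\varphi=\psi/(rP)$. The operator $\nabla_XR$ has order at most $m$, and $P=m\xi\eta^{m-1}+\cdots$. Therefore
\begin{equation}\label{growth}
\varphi=O(\eta)\quad\text{as }\eta\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Field-independent operators are hereditary, and so are their contact transforms. Conversely, let $R$ be hereditary. By Lemma \ref{Lflat} it suffices to find a connection with $\nabla R=0$. Suppose there is none, and choose a connection for which $d\ge0$ is minimal.

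Put $C(X,Y)=(\nabla_XR)Y$. The terms containing $\Gamma$ in $C(RX,Y)-RC(X,Y)$ are
\[
\Gamma(RX,RY)-R\Gamma(RX,Y)-R\Gamma(X,RY)+R^2\Gamma(X,Y).
\]
So $C(RX,Y)-RC(X,Y)$ is symmetric. Its leading symbol is $-r\psi(\xi,\eta)P(\eta,\xi)$, and hence $\varphi$ is symmetric.

If $\varphi$ were a polynomial, then by (\ref{growth}) it would have degree at most one in each variable. Adding to $\Gamma$ the term with symbol $\varphi$ would then lower $d$. So $\varphi$ has a pole. By symmetry and (\ref{roots}), we have $6\mid m$, and $\varphi$ has simple poles at both $\xi/\eta=\omega^{\pm1}$ and no others.

We exclude this case by the Jacobi identity. Let $\lambda$ be a constant parameter and $M=R-\lambda$. Put
\[
\beta_0(X,Y)=R'[X]Y-R'[Y]X,\qquad\beta(X,Y)=C(X,Y)-C(Y,X).
\]
For arbitrary arguments we have
\begin{gather*}
[MX,MY]=M\big(\beta_0(X,Y)+\p_{MX}Y-\p_{MY}X\big),\\
\beta(X,Y)-\beta_0(X,Y)=\Gamma(X,MY)-\Gamma(Y,MX),
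\end{gather*}
the first equation being the hereditary identity.

Now let $X,Y,Z$ be indeterminates that do not depend on $u$. The operator $M$ is injective on trilinear expressions, so the Jacobi identity for $MX,MY,MZ$ gives
\[
\sum_{\rm cyc}\beta_0(\beta_0(X,Y),Z)=\sum_{\rm cyc}\p_{MZ}\,\beta_0(X,Y).
\]
Let $I$ be the ideal generated by $MX$, $MY$, $MZ$ and their derivatives. It contains the right-hand side, and it contains $M\beta_0(X,Y)=[MX,MY]$. It follows that
\[
J:=\sum_{\rm cyc}\beta(\beta(X,Y),Z)\in I .
\]

Modulo $I$, every trilinear expression has a unique remainder that involves only derivatives of order less than $m$. If $\lambda$ is given degree $m$, this reduction replaces $X_{m+i}$ by $(\lambda/r)X_i$ plus terms of lower degree, and similarly for $Y$ and $Z$. The remainder of $J$ is zero. Its part of degree $2d$ therefore yields
\begin{equation}\label{jac}
\sum_{\rm cyc}b(\xi,\eta)\,b(\xi+\eta,\zeta)=0\qquad\text{whenever }\xi^m=\eta^m=\zeta^m=1 .
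\end{equation}
Here the polynomial $b=r\varphi\cdot(\xi^m-\eta^m)$ is the leading symbol of $\beta$. At a point with $\xi^m=\eta^m=1$, it is nonzero exactly when $\varphi$ has a pole, that is, when $\xi/\eta=\omega^{\pm1}$.

Take $(\xi,\eta,\zeta)=(1,\omega,-1)$. Then $b(\omega,-1)=b(-1,1)=0$, and (\ref{jac}) becomes
\[
b(1,\omega)\,b(-\omega^2,-1)=0 .
\]
Both factors are nonzero, which is a contradiction.

(b) By Lemma \ref{Lher} and part (a), we may assume $R'[X]=0$. Then (\ref{LR}) gives $[H(X),R]=0$, so $H=0$ by leading symbols. Thus $F$ is affine in the $u_j$. Subtracting a particular solution from $u$ makes the equation linear.
\end{proof}

\subsection{Recursion operators with nonlocal terms}

Fix a connection. The Leibniz and Green formulae give
\begin{equation}\label{nabla}
\nabla_XR=S(X)+\sum_i(k_iX)D^{-1}\gamma_i+\sum_iK_iD^{-1}(g_iX).
\end{equation}
Here $S(X)$ is a differential operator, and the differential operators $k_i$, $g_i$ are defined by
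\[
k_iX=K_{i*}X+\Gamma(X,K_i),\qquad g_iX=\gamma_{i*}X-\Gamma(X)^\dagger\gamma_i .
\]
Put $A(X)=H(X)+\cL\Gamma(X)$. Then $A(X)Y$ is a symmetric bidifferential expression. From (\ref{LR}), and by differentiating (\ref{sym}) along $X$, we get
\begin{gather}
\cL\,\nabla_XR=[A(X),R],\label{main}\\
(k_{i,t}+[k_i,F_*])X=A(X)K_i,\qquad(g_{i,t}+g_iF_*+F_*^\dagger g_i)X=-A(X)^\dagger\gamma_i .\label{kg}
\end{gather}
By Lemma \ref{Lvan} and leading symbols, $\nabla R=0$ if and only if $A=0$.

\begin{lemma}\label{Lid}
Let all $\gamma_i$ be variational derivatives. Define operators $T_i$ by
\[
T_iX=S(X)^\dagger\gamma_i-\sum_j\gamma_jD^{-1}\gamma_ik_jX .
\]
Then
\begin{equation}\label{id}
g_iR-R^\dagger g_i=T_i-T_i^\dagger-\sum_j[\sigma_{ij},g_j],\qquad D\sigma_{ij}=\gamma_iK_j .
\end{equation}
Only derivatives of the primitives $\sigma_{ij}$ occur in this formula.
\end{lemma}

\begin{proof}
The $\gamma_{i*}$ are self-adjoint and $\Gamma$ is symmetric, so the $g_i$ are self-adjoint. Put $W^\nabla=W+\Gamma(\hat X)-R\Gamma(X)$. The terms containing $\Gamma$ cancel in the following expression, so Lemma \ref{Lher} gives
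\begin{equation}\label{Ncov}
\nabla_{\hat X}R-R\,(\nabla_XR-W^\nabla)-W^\nabla R=N=0 .
\end{equation}
Define $\bar S(X)Y=S(Y)X$. The computation leading to (\ref{nabla}), with the two arguments interchanged, gives
\[
W^\nabla=\bar S(X)+\sum_jp_jk_j+\sum_jK_jD^{-1}Xg_j .
\]
By the Green formula, $X\circ g_j=D\circ M_j+(g_jX)$ with $M_j$ differential. Hence
\[
W^\nabla=W_0+\sum_jK_jD^{-1}(g_jX),\qquad W_0=\bar S(X)+\sum_j(p_jk_j+K_jM_j).
\]
In particular, the last sum of (\ref{nabla}) cancels in $\nabla_XR-W^\nabla$.

For $q\in\cM$ we have $D^{-1}qD^{-1}=\bar qD^{-1}-D^{-1}\bar q$, where $\bar q=D^{-1}q\in\cM$. Using this, (\ref{Ncov}) takes the form considered in (F2), with
\[
\Phi_i=g_iRX-T_iX+W_0^\dagger\gamma_i-R^\dagger g_iX .
\]
So $\Phi_i=0$. Next,
\[
\bar S(X)^\dagger\gamma_i+\sum_jk_j^\dagger(\gamma_ip_j)=T_i^\dagger X .
\]
Finally, apply the adjoint of the relation defining $M_j$ to $\sigma_{ij}$. This gives $M_j^\dagger(\gamma_iK_j)=[\sigma_{ij},g_j]X$. The last two formulae determine $W_0^\dagger\gamma_i$, and (\ref{id}) follows.
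\end{proof}

Suppose $A\ne0$. Let $\hat A$ be its leading symbol and $n+e$ its degree. By (\ref{main}),
\begin{equation}\label{phi}
d=m+e,\qquad\varphi=\frac{\psi}{rP}=\frac{\hat A}{fG}.
\end{equation}
In particular $\varphi$ is symmetric and homogeneous of degree $e$.

\begin{lemma}\label{Lkey}
Assume (\ref{hyp}) and $A\ne0$. Then $\varphi$ is a combination of monomials $\xi^i\eta^j$ with $|i|,|j|\le1$. Moreover $-1\le e\le2$, and $\ord g_i\le e$ for all $i$.
\end{lemma}

\begin{proof}
{\it Step 1: $\ord k_i\le d+1$.} Suppose that $j=\max\ord k_i\ge d+2$, and let $\kappa_i$ be the coefficient of $D^j$ in $k_i$. The right-hand side of the first equation in (\ref{kg}) has order at most $n+e<j+n-1$. Hence $j\kappa_iDf=nfD\kappa_i$, so $\kappa_i=c_if^{j/n}$ with $c_i\in\cC$ not all zero.

The first sum in (\ref{nabla}) then has the component $f^{j/n}(\sum c_i\gamma_i)\,\xi^j/\eta$ in degree $j-1>d$. It is nonzero because the $\gamma_i$ are independent. The homogeneous components of the other terms of (\ref{nabla}) are regular at $\eta=0$, so they cannot cancel it. This contradicts the definition of $d$.

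{\it Step 2: $l:=\max\ord g_i\le e$.} We may assume that some $g_i$ is nonzero. If $n$ is even, then $g_{i,t}+g_iF_*+F_*^\dagger g_i$ has order $n+\ord g_i$, and (\ref{kg}) gives the claim.

Let $m$ be odd and the $\gamma_i$ variational. By Step 1 and (\ref{nabla}), $S$ has degree at most $\max(d,l-1)$. The right-hand side of (\ref{id}) therefore has order at most $\max(d,l-1)$. If $\ord g_i=l$, the left-hand side has order $l+m$. So $l+m\le d$, that is, $l\le e$.

{\it Step 3: the form of $\varphi$.} By Step 2, the last sum in (\ref{nabla}) has degree less than $d$. So $\psi$ is a polynomial plus a multiple of $\xi^{d+1}/\eta$. Thus $\varphi$ has at most a simple pole at $\eta=0$, and by symmetry the same holds at $\xi=0$.

Any other pole is a common zero of $P(\xi,\eta)$ and $P(\eta,\xi)$. For odd $m$ there is none, by (\ref{roots}). For even $n$ we have $G(\omega,1)=\omega^{2n}-\omega^n-1\ne0$, so there is none by (\ref{phi}). Hence $\xi\eta\varphi$ is a polynomial. Now (\ref{growth}) and symmetry give the stated form, with $-2\le e\le2$.

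{\it Step 4: $e\ne-2$.} Otherwise $\varphi=c/(\xi\eta)$ with $c\ne0$. Then $\psi$ has a pole, so $s\ge1$. By Step 2, all $g_i$ vanish.

If $n$ is even, (\ref{kg}) gives $A(X)^\dagger\gamma_1=0$. But the coefficient of $X_{n-2}$ in this expression is $\gamma_1\hat A(1,-1)=2cf\gamma_1\ne0$.

If $m$ is odd and the $\gamma_i$ are variational, (\ref{id}) says that $T_1$ is self-adjoint. By its definition, $T_1$ has order at most $d$, and its coefficient of $D^d$ is $\gamma_1\psi(1,-1)=-cr\gamma_1\ne0$. This is impossible, since $d=m-2$ is odd.
\end{proof}

\begin{lemma}\label{Ltriv}
Assume (\ref{hyp}). If $\rho_{-1}$ and $\rho_0$ are trivial, then a contact transformation makes (\ref{eq}) linear and $R$ field independent.
\end{lemma}

\begin{proof}
Suppose that $A\ne0$ for every connection, and choose one for which the degree of $A$ is minimal. If $\varphi$ were a polynomial, adding the term with symbol $\varphi$ to $\Gamma$ would lower this degree. So by Lemma \ref{Lkey} there is $c\ne0$ such that
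\[
e=0,\quad\varphi=c\Big(\frac\xi\eta+\frac\eta\xi\Big)+c',\qquad\text{or}\qquad e=-1,\quad\varphi=c\Big(\frac1\xi+\frac1\eta\Big).
\]
In both cases $\nabla_XR=mrcX\,D^{m+e}$ plus terms of lower order in $D$.

The residue of a commutator is a total derivative, so we may replace $R'[X]$ by $\nabla_XR$ in (\ref{res}). The first case gives $\Lambda_{-1}=-r^{-1/m}c\ne0$. The second gives $\Lambda_0=mc\ne0$. Both contradict the assumption.

Hence $\nabla R=0$ for some connection. We conclude by Lemma \ref{Lflat}, as in the proof of Theorem \ref{T1}(b).
\end{proof}

\subsection{Potential equations and the proof of Theorem \ref{T2}}

We use one result of Popovych and Sergyeyev \cite[Theorem 1]{PS}: {\it a nontrivial conservation law of (\ref{eq}) whose characteristic has order at most two, or equivalently whose density can be taken of order at most one, is mapped by a contact transformation to a conservation law with characteristic $1$.} Their transformation leaves $t$ unchanged.

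\begin{lemma}\label{Lpot}
Assume (\ref{hyp}), and let $\rho$ be the first nontrivial density among $\rho_{-1},\rho_0$. After a contact transformation, (\ref{eq}) has a potential form in which $\rho$ is trivial. Its recursion operator $D^{-1}RD$ is weakly nonlocal of order $m$ and satisfies (\ref{hyp}). If $\rho_{-1}$ was trivial, it remains trivial.
\end{lemma}

\begin{proof}
Take $\Gamma=0$, so that $A=H$ and $g_i=\gamma_{i*}$. Since $\rho$ is nontrivial, $R$ is not field independent, and so $A\ne0$. By Lemma \ref{Lkey}, the $\gamma_i$ have order at most two. By Lemma \ref{Ldens}(b), so has $\delta\rho/\delta u$. We may therefore assume $\delta\rho/\delta u=1$.

By Lemma \ref{Ldens}(a), $F=D\Phi$ and $K_j=D\sigma_j$ with $\Phi,\sigma_j\in\cK$. Using $D^{-1}K_jD^{-1}=\sigma_jD^{-1}-D^{-1}\sigma_j$, we find that the nonlocal part of $D^{-1}RD$ is
\[
-\sum_j\sigma_jD^{-1}(D\gamma_j)-D^{-1}(D\hat\gamma),\qquad\hat\gamma=R_+^\dagger1-\sum_j\sigma_j\gamma_j .
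\]
So $D^{-1}RD$ is weakly nonlocal.

Suppose that the $\gamma_j$ are variational. By Lemma \ref{Ldens}(b) we may choose the basis so that $\gamma_1=1$; formula (\ref{id}) is covariant under such changes of basis. Then $g_1=0$ and $\hat\gamma_*=T_1-\sum\sigma_jg_j$, and (\ref{id}) says that $\hat\gamma_*$ is self-adjoint. Thus $\hat\gamma$ is variational as well. Since $\delta/\delta v=-D\,\delta/\delta u$ for $u=v_1$, the new covectors are variational with respect to $v$.

Conjugation by $D$ preserves $r$ and replaces $r_1$ by $r_1-Dr$. So it preserves both densities modulo total derivatives, and $\rho\equiv u=Dv$ becomes trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After at most two applications of Lemma \ref{Lpot}, both densities are trivial. By Lemma \ref{Ltriv}, we have then reached a linear equation for $w(t,y)$ with a field-independent recursion operator. A linear point transformation normalises this operator to $R=D^m+O(D^{m-2})$. If no potential was introduced, we have (L). It remains to undo the potentials.

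{\it The last potential.} The preceding equation is the quotient of the linear one by a contact symmetry $Z\neq0$ with $R'[Z]=[Z_*,R]$. Write $Z_*=\alpha D+\beta$. Since $R'=0$, the coefficients of $D^m$ and $D^{m-1}$ give $D\alpha=D\beta=0$. Thus
\[
Z=\alpha(t)w_y+\beta(t)w+h(t,y).
\]
There are three cases.

If $\alpha=\beta=0$, the quotient $u=(w/h)_y$ has a field-independent recursion operator. Its densities are trivial, so this case does not arise.

If $\alpha=0$ and $\beta\ne0$, the change $w\mapsto w+h/\beta$ gives $Z=\beta w$. The symmetry condition then forces $\beta$ to be constant and the equation to be homogeneous. The quotient is (B), with recursion operator
\begin{equation}\label{RB}
Dw^{-1}RwD^{-1}=D^m+muD^{m-1}+\cdots .
\end{equation}

If $\alpha\ne0$, rescale $y$ by $1/\alpha$ and then replace $w$ by $e^{\beta y}w+\int e^{\beta y}h\,dy$. This gives $Z=w_y$, so the equation and $R$ do not depend on $y$. Any inhomogeneous term is removed by adding a function of $t$ to $w$. The quotient is (H). Its density $\rho_{-1}$ is $u^{-1}$ times a function of $t$, and is nontrivial.

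{\it Two potentials.} In this case the intermediate equation has trivial $\rho_{-1}$. So it is (B), with operator (\ref{RB}). The original equation is its quotient by a contact symmetry $Z\ne0$ preserving (\ref{RB}). With $Z_*=\alpha D+\beta$, the coefficients of $D^m$ and $D^{m-1}$ in $R'[Z]=[Z_*,R]$ give
\[
D\alpha=0,\qquad Z=\alpha u_1-D\beta .
\]
The first relation means that $Z=\alpha(t)u_1+z(t,x,u)$, and the second becomes $z=-Dz_u$. Hence $z_{uu}=0$, so $z=-z_{ux}$ does not depend on $u$, and therefore $z=0$.

The change $x\mapsto x/\alpha$, $u\mapsto\alpha u$ preserves the form (B) and gives $Z=u_1$. So the equation does not depend on $x$. This means that $a_j=a_j(t)$ for $j\ge1$ and that $\p_xa_0$ is a function of $t$. Subtracting a $t$-primitive of $\p_xa_0$ from $u$ removes the latter term and preserves the form (B). The quotient by $u_1$ is then (HB).
\end{proof}

\subsection{Some examples from the literature}

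\noindent
{\bf Equations (III.i) and (III.ii) of \cite{EEP}:} Let $h(u)$ be arbitrary, and put
\[
J=1-h(u)u_1,\qquad E=\frac{u_2+h'(u)u_1^3}{J^2}.
\]
The two equations, with $\lambda_2\ne0$, are
\[
u_t=E+\lambda_2uu_1+\lambda_1u_1,\qquad u_t=u^2\Big(E+\frac{\lambda_2}2u_1\Big)+\lambda_1u_1 .
\]
The point transformation $\tilde x=x-\int h\,du$, $\tilde u=u$ has $D\chi=J$ and $\mu=1/J$, with $\tilde u_1=u_1/J$ and $\tilde u_2=E/J$. It maps each equation to the same equation with $h=0$. Apart from the term $\lambda_1u_1$, these are the Burgers equation and equation (II) of \cite{EEP}. Transforming their operators $R_6$ and $R_2$ back gives the recursion operators
\begin{gather*}
R_{\rm III.i}=D\circ J^{-1}+\frac{\lambda_2}2\big(u+u_1D^{-1}\big),\\
R_{\rm III.ii}=uD\circ J^{-1}+\frac{\lambda_2}2u+u^2\Big(E+\frac{\lambda_2}2u_1\Big)D^{-1}u^{-2}.
\end{gather*}

The nonlocal terms cannot be avoided. By (\ref{LR}) and Lemma \ref{Lvan}, every recursion operator of a linear equation is field independent, and so has trivial densities. Here $\tilde\rho_0=\lambda_2\tilde u/2$ in the first case and $\tilde\rho_{-1}=1/\tilde u$ in the second. Thus neither equation is contact linearisable. By Theorem \ref{T1}, neither has a differential recursion operator of any positive order.

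\medskip\noindent
{\bf Hamiltonian equations:} Suppose that (\ref{eq}) has a nonzero local Hamiltonian operator $\mathcal H$ and a nonzero local symplectic operator $\mathcal S$. Then
\[
\mathcal H_t=F_*\mathcal H+\mathcal HF_*^\dagger,\qquad\mathcal S_t=-\mathcal SF_*-F_*^\dagger\mathcal S .
\]
Both are skew-adjoint differential operators, so $\mathcal{HS}$ is a differential recursion operator of order at least two. By Theorem \ref{T1}, the equation is contact linearisable.

\medskip\noindent
{\bf Third-order equations outside the four families:} Consider
\begin{align*}
u_t&=u_3+6uu_1,&R&=D^2+4u+2u_1D^{-1};\\
u_t&=u_3-\frac{3u_2^2}{4u_1},&R&=D-q+D^{-1}(Dq),\quad q=\frac{u_2}{2u_1}.
\end{align*}
The first is the KdV equation, for which $m$ is even and $\gamma_1=1$. The second arises from $w_t=w_{xxx}$ by $u_1=w^2$. For it $m=1$, but $\gamma_1=Dq$ has order three and is not variational.

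For both equations, the two canonical densities formed from $F_*$ are trivial. This property is contact invariant \cite{MSS}, and it fails for (B), (H) and (HB).

If either equation were contact linearisable, some connection would satisfy $\nabla R=0$, and hence $H=-\cL\Gamma$. The leading symbol of $H$ would then be divisible by $G=3\xi\eta(\xi+\eta)$. But these symbols are $6(\xi+\eta)$ and $-3\xi^2\eta^2/(2u_1)$. So neither equation belongs to the four families.

\medskip\noindent
{\it Remark: Theorem \ref{T1} has no parity restriction. The recursion operators (\ref{R}) not classified here are those with $s\ge1$ and $n$ odd for which $m$ is even or some $\gamma_i$ is not variational.}

\end{document}
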